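\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\Rel}{\mathcal R}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator{\supp}{supp}

\title[Vector-valued partial singularities]{Non-local phase transition models for vector-valued partial singularities}
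\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the $\Gamma$-limit of fractional phase-field energies of order $s\in[\frac12,1)$ for maps $u:\Omega\subset\R^n\to\R^N$, with an anisotropic matrix-valued kernel and a multi-well potential in which every intermediate well has its own vanishing height. This extends the scalar isotropic theorem of Garroni and Palladino. For $s=\frac12$ the jump cost results from successive relaxations, one for each rate at which the heights vanish. For Shockley partials in an isotropic crystal with Poisson ratio in $[0,\frac25]$, the linear interpolation law of the scalar theory holds if and only if this ratio is at most $(\sqrt3-1)/2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the sharp-interface limit of phase-field models for partial dislocations in which the slip is a vector. The model case is
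\begin{equation}\label{model}
\frac1{|\log\e|}\iint_{\Omega\times\Omega}\frac{A\big(\frac{x-y}{|x-y|}\big)(u(x)-u(y))\cdot(u(x)-u(y))}{|x-y|^{n+1}}\,dx\,dy+\frac1{\e|\log\e|}\int_\Omega W_\e(u)\,dx ,
\end{equation}
where $u:\Omega\subset\R^n\to\R^N$ and the matrix $A$ encodes the elastic constants, as in \cite{KCO}. The potential vanishes on $\Z^N$. It also has wells of small positive height, which describe stacking faults.

Without these additional wells the problem is well understood. The scalar case was treated in \cite{ABS,GM}, and other fractional exponents in \cite{SV}. For $N\ge2$, Cacace and Garroni \cite{CG} showed that optimal interfaces may develop microstructure. Conti, Garroni and M\"uller \cite{CGM} then identified the limit for $n=2$, $W_\e=\dist^2(\cdot,\Z^N)$ and $A$ pointwise positive definite. Its density is the $BV$-elliptic envelope $\Rel_{\Z^N}\gamma$ of the energy $\gamma$ of a straight interface.

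Wells of vanishing height were introduced by Garroni and Palladino \cite{GP}. They take $N=1$, $A=1$, $\Omega$ a cube, and a piecewise quadratic potential with one additional well between consecutive integers, all of the same height $\delta_\e$. If $\delta_\e$ is of order $\e|\log\e|$, the limit contains a stacking fault term. If $\delta_\e=\e^{\ell+o(1)}$ with $\ell<1$, only integer phases survive, and the jump cost is the interpolation
\begin{equation}\label{interp}
(1-\ell)\,\Rel_{\Z^N}\gamma+\ell\,\Rel_{\V}\gamma ,
\end{equation}
where $\V$ is the set of all wells. A convex combination with logarithmic weights also arises in the one-dimensional homogenization problem of \cite{BK}.

The partial dislocations of a face-centred cubic crystal lie outside this scalar setting, since their Burgers vectors are not parallel. Moreover, the arguments of \cite{GP} use the order of the real line, through rearrangement and truncation between consecutive wells. Here we compute the $\Gamma$-limit for all $n$ and $N$, all $s\in[\frac12,1)$, all coercive kernels with bounded angular part, and any uniformly discrete set of wells containing $\Z^N$. Each well may have its own height and an arbitrary shape. For \eqref{model} with a single rate $\ell<1$, the jump cost is
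\begin{equation}\label{two}
\Rel_{\Z^N}\big((1-\ell)\gamma+\ell\,\Rel_\V\gamma\big).
\end{equation}
In general there is one relaxation for each rate. The reason is that a well of height $\e^\ell$ can only be used in microstructures finer than $\e^{1-\ell}$, and these must refine whatever has been chosen at coarser scales. We show that \eqref{two} can be strictly larger than \eqref{interp}, even for Shockley partials in isotropic elasticity, and we find the Poisson ratio at which this begins.

A relaxation performed at two successive scales was found by Conti and Gladbach \cite{CGl} for dislocations on parallel slip planes, where the second scale is the distance between the planes. From \cite{CGM} we take the decomposition of the kernel into scales, and the principle that a function of bounded variation cannot have microstructure at most scales. We implement this principle differently, replacing iterated mollification by minimizers of a perimeter with a fidelity term, a multiphase analogue of the problem in \cite{CE}. This allows us to compare the structures seen at different scales, and it does not use the pointwise sign of the kernel.

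\section{Formulation of the problem and main results}

Let $n,N\ge1$ and $s\in[\frac12,1)$. Let $\Omega$ be a bounded connected Lipschitz open subset of $\R^n$, or the torus $\T^n$. We write $\Delta_zu(x)=u(x+z)-u(x)$ and $\Omega_z=\{x\in\Omega:x+z\in\Omega\}$. Given an even function $A\in L^\infty(\Sp;\R^{N\times N}_{\rm sym})$ and a weight $\zeta$, set
\[
\B(u,v;\zeta):=\int_{\R^n}\int_{\Omega_z}\zeta(x)\frac{A(z/|z|)\Delta_zu(x)\cdot\Delta_zv(x)}{|z|^{n+2s}}\,dx\,dz .
\]
We omit $v$ if $v=u$, and we always omit a weight equal to $1$. For $A=I$ the form $\B(u)$ is the squared Gagliardo seminorm $[u]^2$. We assume that, for some $c_0>0$,
\begin{equation}\label{coer}
\B(u)\ge c_0[u]^2\qquad\text{for all }u\in H^s(\Omega;\R^N).
\end{equation}
The energies are
\[
F_\e(u):=\frac1{\theta_\e}\Big(\e^{2s}\B(u)+\int_\Omega W_\e(u)\,dx\Big),\qquad
\theta_\e:=\begin{cases}\e|\log\e|&\text{if }s=\frac12,\\ \e&\text{if }s>\frac12,\end{cases}
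\]
extended by $+\infty$ to $L^1\setminus H^s$.

The wells form a set $\V$ with $\Z^N\subset\V\subset\R^N$, whose points are at mutual distance at least $4d>0$. A linear change of variables allows any other lattice in place of $\Z^N$. We assume the following.
\begin{itemize}
\item[(W1)] The functions $W_\e\ge0$ are continuous, uniformly bounded, and vanish on $\Z^N$.
\item[(W2)] For each $\sigma>0$ there is $c_\sigma>0$ such that $W_\e\ge c_\sigma$ on $\{\dist(\cdot,\V)\ge\sigma\}$ for small $\e$.
\item[(W3)] For each $a\in\V$ the height $\delta_\e(a):=\min_{\overline B_d(a)}W_\e$ tends to $0$, and the following limits exist (the second is needed only if $s=\frac12$):
\[
K(a):=\lim_{\e\to0}\frac{\delta_\e(a)}{\theta_\e}\in[0,+\infty],\qquad
\ell(a):=\lim_{\e\to0}\frac{\log\max\{\delta_\e(a),\e\}}{\log\e}\in[0,1].
\]
\item[(W4)] If $s>\frac12$, then $W_\e$ converges locally uniformly to a function $W_0$.
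\end{itemize}
Since $\V$ is countable, the two limits in (W3) always exist along a subsequence. We call $\ell(a)$ the \emph{rate} of $a$. The admissible phases are $\V_*:=\{K<\infty\}$; if $s=\frac12$, they all have rate $1$.

\subsection{The limiting jump costs}
A \emph{partition} is a $BV$ function $v$ with finite range. We put $\Per(v;U)=\Hn(J_v\cap U)$, omitting $U$ when it is the whole domain. An \emph{integrand} on $V\subset\V$ is a Borel function $g:V\times V\times\Sp\to[0,\infty)$ with $g(a,b,\nu)=g(b,a,-\nu)$ and $g(a,a,\nu)=0$. We extend it one-homogeneously in $\nu$, and set
\[
E_g(v;\zeta):=\int_{J_v}\zeta\,g(v^-,v^+,\nu_v)\,d\Hn .
\]
Let $u_{a,b,\nu}$ equal $a$ on $\{x\cdot\nu<0\}$ and $b$ elsewhere. Let $Q_\nu$ be an open unit cube centred at $0$ with two faces normal to $\nu$.

\begin{defi}[Envelope]
If $g$ is an integrand on a set containing $V$, and $a,b\in V$, then
\[
\Rel_Vg(a,b,\nu):=\inf\{E_g(v):\ v:Q_\nu\to V\text{ is a partition},\ v=u_{a,b,\nu}\text{ near }\partial Q_\nu\}.
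\]
\end{defi}

For $s=\frac12$, the energy of a straight interface with jump $b$ is
\[
\gamma(b,\nu):=\int_{\Sp}A(\xi)b\cdot b\;|\xi\cdot\nu|\,d\Hn(\xi).
\]
We also denote by $\gamma$ the integrand $(a,b,\nu)\mapsto\gamma(b-a,\nu)$. If $A=I$, then $\gamma(b,\nu)=2\omega_{n-1}|b|^2$, with $\omega_{n-1}$ the measure of the unit ball of $\R^{n-1}$.

\begin{defi}[Jump cost for $s=\frac12$]\label{def:half}
Let $P\subset\V$ be finite, with $0\in P$. Let $0=t_0<\dots<t_m=1$ be the elements of $\ell(P)\cup\{0,1\}$, and put $\tau_j=t_j-t_{j-1}$ and $P_j=\{a\in P:\ell(a)\ge t_j\}$. Define
\begin{equation}\label{rec}
\psi_0:=0,\qquad \psi_j:=\Rel_{P_j}(\psi_{j-1}+\tau_j\gamma),\qquad \Psi^P:=\psi_m .
\end{equation}
For $a,b$ of rate $1$, let $\Psi(a,b,\nu)$ be the infimum of $\Psi^P(a,b,\nu)$ over all such $P$ containing $a,b$.
\end{defi}

\begin{defi}[Jump cost for $s>\frac12$]
A \emph{profile} for $(a,b,\nu)$, with $a,b\in\V$, is a Lipschitz map $v:\R^n\to\R^N$ such that, for some $T>0$ and some orthonormal basis $(e_i)$ of $\nu^\perp$, the map $v$ is $T$-periodic in each direction $e_i$ and equals $u_{a,b,\nu}$ on $\{|x\cdot\nu|\ge T/2\}$. With $\Sigma_T=\{x:|x\cdot e_i|<T/2\text{ for all }i\}$, set
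\[
\mathcal E(v):=T^{1-n}\int_{\Sigma_T}\Big(\int_{\R^n}\frac{A(z/|z|)\Delta_zv\cdot\Delta_zv}{|z|^{n+2s}}\,dz+W_0(v)\Big)dx .
\]
Let $\Psi(a,b,\nu)$ be the infimum of $\mathcal E$ over these profiles.
\end{defi}

\subsection{The \texorpdfstring{$\Gamma$}{Gamma}-convergence theorem}
Assumptions \eqref{coer} and (W1)--(W4) are in force throughout.

\begin{theo}[Compactness]\label{thm:comp}
If $\e\to0$ and $\sup_\e F_\e(u_\e)<\infty$, then there are $k_\e\in\Z^N$ such that $\{u_\e-k_\e\}$ is relatively compact in $L^1$. If moreover $u_\e\to u$ in $L^1$, then $u\in BV(\Omega;\V_*)$.
\end{theo}

\begin{theo}[$\Gamma$-convergence]\label{thm:main}
For every $s\in[\frac12,1)$ the functionals $F_\e$ $\Gamma$-converge in $L^1(\Omega;\R^N)$ to
\[
F(u):=\begin{cases}\displaystyle\int_{J_u}\Psi(u^-,u^+,\nu_u)\,d\Hn+\int_\Omega K(u)\,dx&\text{if }u\in BV(\Omega;\V_*),\\ +\infty&\text{otherwise.}\end{cases}
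\]
\end{theo}

\begin{rem}[Finitely many rates]\label{rem:finite}
If $\ell$ takes finitely many values, \eqref{rec} can be used directly with $P=\V$. Indeed, for large $P$ the $t_j$ do not depend on $P$ and each $\psi_j$ decreases with $P$, so one can pass to the limit on each fixed competitor. In particular, suppose that all wells outside $\Z^N$ have rate $\ell$. Then $\Psi$ is given by \eqref{two} if $\ell<1$, and by $\Rel_\V\gamma$ if $\ell=1$.
\end{rem}

\begin{rem}[The kernel]
Condition \eqref{coer} holds if $A\ge c_0I$. On the torus, by Plancherel's identity, it holds if and only if $\int_{\Sp}|\xi\cdot\nu|^{2s}A(\xi)\,d\Hn$ is positive definite for all $\nu$. For $s=\frac12$ this says only that $\gamma(b,\nu)>0$ for $b\neq0$. Pointwise positivity of $A$ is stronger, as it makes every $\gamma(b,\cdot)$ convex.
\end{rem}

\begin{rem}[The scalar case]
The energies of \cite{GP} satisfy our assumptions, and both regimes considered there are covered by Theorem~\ref{thm:main}. Proposition~\ref{prop:scalar} extends their explicit formula for $s=\frac12$ to arbitrary rates and kernels. Theorem~\ref{thm:fcc} shows that the interpolation law \eqref{interp} fails for $N=2$.
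\end{rem}

\subsection{Truncation estimates and strategy of the proof}
We write $L=|\log\e|$. We fix a radial mollifier $\varphi\in C_c^\infty(B_1)$ with $\varphi\geq0$, and put $\varphi_\rho=\rho^{-n}\varphi(\cdot/\rho)$ and $\beta(t)=\min\{1,(2-t)_+\}$.

Let $\chi$ be bounded and Lipschitz. Since $\Delta_z(\chi u)(x)=\chi(x)\Delta_zu(x)+u(x+z)\Delta_z\chi(x)$ and $\B(\chi u)\ge0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{loc}
\B(u;\chi^2)\ge-C_\chi\|u\|_\infty\big([u]+\|u\|_\infty\big).
\end{equation}

We use two families of truncations. For $i\ge0$ let
\[
\Pi_iy:=y-\sum_{a\in\V}\beta(2^i|y-a|/d)(y-a),
\]
which maps $B_{2^{-i}d}(a)$ to $a$. For $i\ge3$ let $Y_i(y)=\beta(2^{-i}|y|)y$, let $p_{i,a}\in\Z^N$ be a point nearest to $Y_i(a)$, and set
\[
T_iy:=Y_i(y)+\sum_{a\in\V,\ |a|>2^i-1}\beta(|y-a|/d)\big(p_{i,a}-Y_i(y)\big).
\]
Both families are uniformly Lipschitz. We have $|T_i|\le C2^i$, $T_iy=y$ for $|y|\le2^i-2$, and $T_iy=0$ for $|y|\ge2^{i+1}+1$. On each ball $B_d(a)$, $a\in\V$, the map $T_i$ is either the identity or a constant in $\Z^N$.

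\begin{lemma}\label{lem:trunc}
For small $\e$ and every $u\in H^s(\Omega;\R^N)$,
\[
\sum_{i\ge0}\big(\B(\Pi_iu)-\B(u)\big)_+\le C[u]^2,\qquad \sum_{i\ge3}\big(F_\e(T_iu)-F_\e(u)\big)_+\le CF_\e(u).
\]
\end{lemma}
\begin{proof}
For $y,y'\in\R^N$ and $h=|y-y'|$ we claim that
\begin{equation}\label{orth}
\sum_i|T_iy-T_iy'|\,\big|(y-T_iy)-(y'-T_iy')\big|\le Ch^2 .
\end{equation}
The $i$-th term is at most $Ch\min\{h,2^i\}$, so the terms with $2^i\le8h$ sum to at most $Ch^2$. Any other term vanishes unless $2^{i-1}\le|y|\le2^{i+2}$, which proves the claim. The same bound holds for $\Pi_i$. Indeed, with $\sigma=2^{-i}d$, the $i$-th term is at most $Ch\min\{h,\sigma\}$, and for $\sigma>8h$ it vanishes unless $\sigma/2\le\dist(y,\V)\le4\sigma$.

By \eqref{coer}, $\B(v)-\B(u)\le2|\B(v,u-v)|$ for every $v\in H^s$. Thus \eqref{orth} controls the non-local terms. Finally, $W_\e(T_iy)>W_\e(y)$ is possible only if $\dist(y,\V)\ge d$ and $2^i-2\le|y|\le2^{i+1}+1$. This happens for at most three indices, and then $W_\e(T_iy)\le CW_\e(y)$ by (W1) and (W2).
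\end{proof}

\subsubsection*{Strategy of the proof}
In Section~\ref{sec:comp} we approximate a function of bounded energy by a $\V$-valued function of bounded variation. Section~\ref{sec:cell} collects properties of the jump costs. The main step is in Section~\ref{sec:lower}. For each $j$ we select a scale in the range $(\e^{1-t_{j-1}},\e^{1-t_j})$ and a $P_j$-valued partition whose line tension is bounded by the average non-local energy in that range. A uniform form of lower semicontinuity links consecutive partitions and produces \eqref{rec}. In Section~\ref{sec:upper} we build recovery sequences from nested microstructures. Section~\ref{sec:ex} contains the explicit computations.

\section{Compactness}\label{sec:comp}

Let $\hat u(x)$ be a measurable choice of a point of $\V$ nearest to $u(x)$, so that $|\hat u-u|\le\sqrt N$. The next lemma adapts the discretization in \cite{CGM}.

\begin{lemma}\label{lem:disc}
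Let $\sup_\e F_\e(u_\e)<\infty$ and $\eta\in(0,1)$. For small $\e$ there are $\rho>0$ and a function $w_\e$, with values in the range of $\hat u_\e$, such that
\[
|Dw_\e|(\Omega)\le C_\eta,\qquad\|w_\e-\hat u_\e\|_{L^2}^2\le C_\eta\rho .
\]
Here $\rho\in[\e^{1-\eta/2},\e^{1-\eta}]$ if $s=\frac12$, and $\rho=\e$ if $s>\frac12$.
\end{lemma}
\begin{proof}
Write $u=u_\e$ and
\[
D_\rho(u)=\rho^{-n-1}\int_{|z|\le3\sqrt n\rho}\|\Delta_zu\|^2_{L^2(\Omega_z)}\,dz .
\]
If $s=\frac12$, then $\int_0^\infty D_\rho(u)\frac{d\rho}\rho\le C[u]^2\le CL$. If $s>\frac12$, then $D_\e(u)\le C\e^{2s-1}[u]^2$. In both cases $D_\rho(u)\le C_\eta$ for some $\rho$ as in the statement. By (W2), the set $Z=\{\dist(u,\V)\ge d\}$ has measure at most $C\theta_\e\le C\rho$. Moreover,
\[
|\hat u(x)-\hat u(y)|\le2|u(x)-u(y)|+2\sqrt N\big(1_Z(x)+1_Z(y)\big).
\]
Hence $D_\rho(\hat u)\le C_\eta$.

Take a cubic grid with mesh in $[\rho/2,\rho]$. For each cube $q_i$ meeting $\Omega$, let $U_i$ be the intersection of $\Omega$ with the concentric cube of triple side. Since $\Omega$ is Lipschitz, $|U_i|\ge c\rho^n$, and $|U_i\cap U_j|\ge c\rho^n$ whenever $q_i,q_j$ share a face that meets $\Omega$. Choose a value $a_i$ of $\hat u$ with
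\[
\int_{U_i}|\hat u-a_i|^2\,dx\le\frac1{|U_i|}\iint_{U_i\times U_i}|\hat u(x)-\hat u(y)|^2\,dx\,dy,
\]
and set $w_\e=a_i$ on $q_i$. The left-hand sides sum to at most $C\rho D_\rho(\hat u)$, which gives the $L^2$ bound. Summing over the faces just described, and using $4d|a_i-a_j|\le|a_i-a_j|^2$, we also get
\[
|Dw_\e|(\Omega)\le C\rho^{n-1}\sum|a_i-a_j|^2\le CD_\rho(\hat u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
The functions $u_\e-\hat u_\e$ are uniformly bounded and, by (W2), tend to $0$ in measure. Thus $u_\e-w_\e\to0$ in $L^2$. Compactness follows from the Poincar\'e inequality and the compactness theorem in $BV$. If $u_\e\to u$, then $w_\e\to u$, so $u\in BV(\Omega;\V)$. Along a subsequence converging almost everywhere, (W3) gives
\begin{equation}\label{bulk}
\liminf_{\e\to0}\theta_\e^{-1}W_\e(u_\e(x))\ge K(u(x))\qquad\text{for a.e. }x .
\end{equation}
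By Fatou's lemma $K(u)<\infty$ almost everywhere.
\end{proof}

\section{The cell problems}\label{sec:cell}

We use two known results, in which $P$ is finite and $U\subset\R^n$ is bounded and open.
\begin{itemize}
\item[(P1)] (\cite{AB}; see also \cite[Chapter 5]{AFP}.) Let $g$ be a continuous integrand on $P$, positive for $a\ne b$. Then $\psi=\Rel_Pg$ has the same properties, is convex in $\nu$, and satisfies $\psi(a,c,\nu)\le\psi(a,b,\nu)+\psi(b,c,\nu)$. The functional $E_\psi$ is $L^1$-lower semicontinuous on $BV(U;P)$.
\item[(P2)] (\cite{BCG}.) Call a partition \emph{polyhedral} if its jump set is, up to a null set, a finite union of $(n-1)$-simplices intersected with its domain. If $U$ is Lipschitz, every $v\in BV(U;P)$ is the $L^1$ limit of polyhedral $v_k\in BV(U;P)$ with $E_g(v_k)\to E_g(v)$ for all continuous $g$.
\end{itemize}
Applying (P1) on the superlevel sets of a continuous weight $\zeta\ge0$ shows that $E_\psi(\cdot;\zeta)$ is lower semicontinuous. A partition of unity gives the same on the torus.

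The convergence in (P2) is strict, so the traces converge \cite[Theorem 3.88]{AFP}. Using (P2) in a cube slightly smaller than $Q_\nu$, we see that polyhedral competitors suffice in $\Rel_Pg$. Using it in a period cube whose boundary carries no jump, we obtain (P2) on the torus. On a domain $\Omega$, we can first extend $v$ to a partition of a large cube with no jump on $\partial\Omega$, by \cite[Proposition 3.21]{AFP} and the coarea formula. We then approximate there and translate slightly. We may therefore assume, and always do, that polyhedral partitions of $\Omega$ are defined and polyhedral on $\R^n$, with $\Hn(J_v\cap\partial\Omega)=0$.

\subsection{Energy per scale for \texorpdfstring{$s=\frac12$}{s=1/2}}
In polar coordinates $\B(v;\zeta)=\int_0^\infty G_r(v;\zeta)\frac{dr}r$, where
\[
G_r(v;\zeta):=\frac1r\int_{\Sp}\int_{\Omega_{r\xi}}\zeta\,A(\xi)\Delta_{r\xi}v\cdot\Delta_{r\xi}v\,dx\,d\Hn(\xi).
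\]
For bounded $v,v',\zeta$ we have
\begin{equation}\label{Glip}
|G_r(v;\zeta)-G_r(v';\zeta)|\le C|\{v\ne v'\}|/r .
\end{equation}

Let $w\in BV(\Omega;P)$ with $\Per(w)\le M$, extended by $0$ outside $\Omega$. For $\rho\in(0,1)$ set $w^\rho:=\Pi_0(w*\varphi_\rho)$. We have $\|\Delta_zw\|_{L^1}\le C|z|$, $\|w*\varphi_\rho-w\|_{L^1}\le C\rho$ and $\|\nabla(w*\varphi_\rho)\|_{L^2}^2\le C/\rho$. Therefore
\begin{equation}\label{smooth1}
|G_r(w;\zeta)|\le C,\qquad|\{w^\rho\ne w\}|\le C\rho,\qquad\|\Delta_zw^\rho\|_{L^2}^2\le C\min\{|z|^2/\rho,|z|,1\}.
\end{equation}
Use \eqref{Glip} for $\rho<r<1$, and the last bound for the other values of $r$. This gives
\begin{equation}\label{smooth2}
\B(w^\rho;\zeta)=\int_\rho^1G_r(w;\zeta)\frac{dr}r+O(1),\qquad[w^\rho]^2\le C(1+|\log\rho|).
\end{equation}
The constants depend on $w$ only through $M$ and $P$.

Now let $v$ be polyhedral. Call $y\in J_v$ \emph{$r$-flat} if $B_r(y)\subset\Omega$ and $v=u_{a,b,\nu}(\cdot-y)$ in $B_r(y)$ for some $a,b,\nu$. Let $\dfc_r(v)$ be the $\Hn$ measure of the points of $J_v$ within distance $r$ of $\Omega$ that are not $r$-flat. On the torus we use here, in place of $\Omega$, a period cube whose boundary carries no jump. Then $\dfc_r(v)$ decreases to $0$ as $r\downarrow0$, and
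\begin{equation}\label{flat}
|G_r(v)-E_\gamma(v)|\le C\dfc_r(v).
\end{equation}
To see this, fix $\xi$ and a Borel set $\Sigma\subset J_v$. The points $x$ for which $[x,x+r\xi]$ meets $\Sigma$ have measure at most $r\int_\Sigma|\nu_v\cdot\xi|\,d\Hn$. If $\Sigma$ consists of $r$-flat points, equality holds, and almost all of these segments lie in $\Omega$ and cross $J_v$ exactly once.

Finally, apply \eqref{coer} to $w^\rho$, where $w$ is $b$ times the indicator of a thin box normal to $\nu$. Let $\rho\to0$, using \eqref{smooth2} and \eqref{flat}, and then let the thickness tend to $0$. We obtain $\gamma(b,\nu)\ge2\omega_{n-1}c_0|b|^2$. Hence (P1) applies at every step of \eqref{rec}.

\subsection{Energy densities for \texorpdfstring{$s>\frac12$}{s>1/2}}
Set
\[
e_\e[u](x):=\e^{2s-1}\int_{\{z:\,x+z\in\Omega\}}\frac{A(z/|z|)\Delta_zu\cdot\Delta_zu}{|z|^{n+2s}}\,dz+\frac{W_0(u(x))}\e ,
\]
and let $e^I_\e[u]$ be the same expression with $A=I$. Note that $|e_\e|\le Ce^I_\e$, and that $W_0=0$ on $\V$. For a uniformly bounded sequence $u_\e$ we have two facts.
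\begin{itemize}
\item[(D1)] If $\int_\Omega e^I_\e[u_\e]\le C$, every weak$^*$ limit of $e_\e[u_\e]\,dx$ on $\overline\Omega$ is non-negative. This follows from \eqref{loc}, multiplied by $\e^{2s-1}$.
\item[(D2)] If $u_\e=v((\cdot-x_0)/\e)$ in an open ball, with $v$ a profile, then $e_\e[u_\e]\,dx$ converges weakly$^*$ in that ball to $\mathcal E(v)\Hn|_{x_0+\nu^\perp}$. Indeed, the integrand defining $\mathcal E(v)$ is periodic along $\nu^\perp$ and bounded by $C(1+|x\cdot\nu|)^{-2s}$, while interactions with the exterior of the ball are locally $O(\e^{2s-1})$.
\end{itemize}

\subsection{Properties of the jump cost}
\begin{lemma}\label{lem:cost}
For $a,b\in\V_*$ the function $\Psi(a,b,\cdot)$ is upper semicontinuous and $0\le\Psi(a,b,\nu)\le C|a-b|$. If $s=\frac12$, then $\Psi^P$ is non-increasing in $P$. Finally, $F(T_iu)\to F(u)$ for every $u\in BV(\Omega;\V_*)$.
\end{lemma}
\begin{proof}
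Any two wells $a\ne b$ are joined by a chain of at most $C|a-b|$ steps of bounded length, with intermediate points in $\Z^N$.

Let $s=\frac12$. Since $\Rel_Pg\le g$, inserting further numbers in the list $(t_j)$ does not increase the result of \eqref{rec}. For a fixed list, enlarging $P$ does not increase it either. This proves monotonicity. The function $\Psi$ is an infimum of continuous functions, is subadditive, and is at most $\gamma$. The chain gives the linear bound.

Let $s>\frac12$. Applying (D1) and (D2) to a rescaled profile multiplied by a cut-off function gives $\mathcal E\ge0$. The energy of a fixed profile is continuous with respect to $A\in L^1(\Sp)$, and hence under rotations of the profile. This gives upper semicontinuity. For the linear bound, take a one-dimensional profile that follows the chain by ramps of width $1$ at mutual distance $D$. Each ramp costs at most $C$, and the mixed terms are $O(D^{1-2s})$. Let $D\to\infty$.

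The last assertion follows by dominated convergence for the surface term. For the bulk term, use Fatou's lemma and $K(T_ia)\le K(a)$.
\end{proof}

\section{Lower bound}\label{sec:lower}

Let $u_\e\to u$ in $L^1$. We may assume that $F_\e(u_\e)$ has a finite limit, so that $u\in BV(\Omega;\V_*)$. By Lemma~\ref{lem:trunc}, for each $k\ge3$ there is $i\in[k,2k]$ such that $F_\e(T_iu_\e)\le F_\e(u_\e)+C/k$ along a subsequence. By Lemma~\ref{lem:cost} it is therefore enough to treat \emph{uniformly bounded} sequences. We fix a finite set $P\subset\V$ containing $0$ and the ranges of all $\hat u_\e$.

\subsection{Coarse graining of partitions}
In this subsection $P$ is any finite set of wells. For $w\in BV(\Omega;P)$ with $\Per(w)\le M$ and for $R>0$, let $v_R$ attain
\begin{equation}\label{potts}
\mathfrak m(R):=\min\big\{\Per(v)+R^{-1}|\{v\ne w\}|:\ v\in BV(\Omega;P)\big\}.
\end{equation}
The function $\mathfrak m$ is non-increasing and $0\le\mathfrak m\le M$. Put $\mathfrak d(R)=\mathfrak m(R)-\mathfrak m(2R)$. Testing $\mathfrak m(2R)$ with $v_R$, we find
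\begin{equation}\label{scales}
\Per(v_R)\le M,\qquad|\{v_R\ne w\}|\le2R\,\mathfrak d(R),\qquad\int_0^\infty\mathfrak d(R)\frac{dR}R\le M\log 2 .
\end{equation}
If $B_{4R}(y)\subset\Omega$, then $v_R(y+R\,\cdot)$ belongs to the class $\mathcal M$ of all $v\in BV(B_4;P)$ such that
\[
\Per(v)\le\Per(v')+|\{v\ne v'\}|\qquad\text{whenever }v'\in BV(B_4;P),\ \{v\ne v'\}\Subset B_4 .
\]

\begin{lemma}\label{lem:M}
The following statements hold for all $v\in\mathcal M$, with constants independent of $v$.
\begin{enumerate}
\item There is $c_1>0$ such that $v$ is constant in $B_2$ if $\Per(v)<c_1$.
\item Let $s=\frac12$. For $\sigma\in(0,1)$ we have $|G_\sigma(v;\varphi)-E_\gamma(v;\varphi)|\le\kappa(\sigma)\Per(v)$, where $\kappa(\sigma)\to0$ as $\sigma\to0$.
\item Let $\psi$ be an envelope as in {\rm(P1)} on a finite set $P'\supset P$. For each $\eta>0$ there is $C_\eta$ such that, for all $v'\in BV(B_4;P')$,
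\[
E_\psi(v;\varphi)\le E_\psi(v';\varphi)+\eta\Per(v)+C_\eta|\{v\ne v'\}| .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{(1)} This is the usual density estimate. If $n=1$, take $c_1=1$. Let $n\ge2$. By the Poincar\'e inequality there is $a\in P$ such that $f(r)=|B_r\cap\{v\ne a\}|$ satisfies $f(4)\le Cc_1$. Replacing $v$ by $a$ in $B_r$ gives $\Per(v;B_r)\le f'(r)+f(r)$ for a.e.\ $r$. The isoperimetric inequality then yields $cf^{(n-1)/n}\le2f'+f$. For small $c_1$ the last term is absorbed, so $(f^{1/n})'\ge c'>0$ a.e.\ on $\{f>0\}$. If $f(2)>0$, this contradicts $f(4)\le Cc_1$ for small $c_1$.

By (1), we need only prove (2) and (3) when $\Per(v)\ge c_1$. We first show that every sequence $v_k\in\mathcal M$ has a subsequence converging in $L^1(B_3)$ to a partition $v$, with
\begin{equation}\label{strict}
E_g(v_k;\varphi)\to E_g(v;\varphi)\qquad\text{for every continuous integrand }g .
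\end{equation}
Comparison with a constant in $B_3$ gives $\Per(v_k;B_3)\le C$, and hence $L^1$ compactness. Passing to a further subsequence, choose $r\in(2,3)$ such that none of these functions jumps on $\partial B_r$ and $\Hn(\partial B_r\cap\{v_k\ne v\})\to0$. Replacing $v_k$ by $v$ in $B_r$ gives $\limsup_k\Per(v_k;B_r)\le\Per(v;B_r)$. Thus the maps $X_k=(1_{\{v_k=a\}})_{a\in P}$ converge strictly in $BV(B_r;\R^P)$. Now $|DX_k|=\sqrt2\,\Hn|_{J_{v_k}}$, and $g(v_k^-,v_k^+,\nu_{v_k})$ is a continuous function of the polar $dDX_k/d|DX_k|$. So \eqref{strict} follows from Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP}.

\emph{(2)} Fix $\xi\in\Sp$. By slicing \cite[Theorem 3.108]{AFP}, for a.e.\ $x\in B_1$ the restriction of $v\in\mathcal M$ to $[x,x+\sigma\xi]$ has finitely many jumps $b_1,\dots,b_l$, with sum $\Delta_{\sigma\xi}v(x)$. For every even function $q$,
\[
\frac1\sigma\int\varphi(x)\sum_{i=1}^lq(b_i)\,dx=\int_{J_v}\varphi\,q(v^+-v^-)|\nu_v\cdot\xi|\,d\Hn+O(\sigma).
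\]
For $q(b)=A(\xi)b\cdot b$ we have
\[
\Big|q\Big(\sum b_i\Big)-\sum q(b_i)\Big|\le C\big(l-1_{\{\sum b_i\ne0\}}\big),
\]
because both sides vanish if $l\le1$ and the left side is at most $Cl$. Use the slicing identity with this $q$ and with $q=1$, and integrate in $\xi$. We obtain
\begin{multline}\label{defect}
|G_\sigma(v;\varphi)-E_\gamma(v;\varphi)|\\
\le C\int_{\Sp}\Big(\int_{J_v}\varphi|\nu_v\cdot\xi|\,d\Hn-\frac12\sum_{a\in P}\int\varphi\frac{|\Delta_{\sigma\xi}1_{\{v=a\}}|}\sigma\,dx\Big)d\Hn(\xi)+C\sigma .
\end{multline}
Let $\sigma_k\to0$ and let $v_k\to v$ as in \eqref{strict}. The difference quotients $\sigma_k^{-1}\Delta_{\sigma_k\xi}1_{\{v_k=a\}}$ converge to $D_\xi1_{\{v=a\}}$ in distributions. Hence the lower limit of the subtracted term is at least $\int_{J_v}\varphi|\nu_v\cdot\xi|\,d\Hn$. By \eqref{strict} and Fatou's lemma, the right-hand side of \eqref{defect} tends to $0$ along $(v_k,\sigma_k)$. So the left-hand side tends to $0$ uniformly on $\mathcal M$, which proves (2).

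\emph{(3)} Otherwise there are $v_k\in\mathcal M$ and $v_k'$ with
\[
E_\psi(v_k;\varphi)>E_\psi(v_k';\varphi)+\eta c_1+k|\{v_k\ne v_k'\}| .
\]
The left side is bounded, so along a subsequence $v_k$ and $v_k'$ have the same limit $v$ in $L^1(B_3)$. By \eqref{strict} and (P1) we get $E_\psi(v;\varphi)\ge E_\psi(v;\varphi)+\eta c_1$, which is absurd.
\end{proof}

In the next statement $w,r',r'',R,v,v'$ depend on $\e$.

\begin{prop}\label{prop:cg}
Let $s=\frac12$ and $0\le\zeta\in C_c(\Omega)$. Let $w\in BV(\Omega;P)$ with $\Per(w)\le M$, and let $0<r'<r''\to0$ with $H:=\log(r''/r')\to\infty$. Then there are $R\in[r',r'']$ and $v\in BV(\Omega;P)$ such that $\Per(v)\le M$, $|\{v\ne w\}|=o(R)$, and
\begin{equation}\label{cg1}
E_\gamma(v;\zeta)\le\frac1H\int_{r'}^{r''}G_r(w;\zeta)\frac{dr}r+o(1).
\end{equation}
Moreover, let $\psi,P'$ be as in Lemma~\ref{lem:M}, and let $v'\in BV(\Omega;P')$ satisfy $\Per(v')\le M$ and $|\{v'\ne v\}|=o(R)$. Then
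\begin{equation}\label{cg2}
E_\psi(v;\zeta)\le E_\psi(v';\zeta)+o(1).
\end{equation}
\end{prop}
\begin{proof}
Put $\sigma=H^{-1/4}$. Average over $R\in[r',r'']$ with respect to $dR/R$, using \eqref{scales} and $|G_r(w;\zeta)|\le C$. We find $R$ with
\[
G_{\sigma R}(w;\zeta)+H^{1/2}\mathfrak d(R)\le\frac1H\int_{r'}^{r''}G_r(w;\zeta)\frac{dr}r+C\frac{|\log\sigma|}H+\frac M{H^{1/2}} .
\]
In particular $\mathfrak d(R)\le CH^{-1/2}$. Hence $v=v_R$ satisfies $|\{v\ne w\}|=o(\sigma R)$, and \eqref{Glip} gives $G_{\sigma R}(v;\zeta)=G_{\sigma R}(w;\zeta)+o(1)$.

Apply Lemma~\ref{lem:M} to $v(y+R\,\cdot)$ and $v'(y+R\,\cdot)$ for $y\in\supp\zeta$. Multiply by $\zeta(y)/R$ and integrate in $y$. With $\zeta_R=\zeta*\varphi_R$, Fubini's theorem gives
\begin{align*}
|G_{\sigma R}(v;\zeta_R)-E_\gamma(v;\zeta_R)|&\le C\kappa(\sigma)M,\\
E_\psi(v;\zeta_R)&\le E_\psi(v';\zeta_R)+C\eta M+CC_\eta|\{v\ne v'\}|/R .
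\end{align*}
Since $\zeta_R\to\zeta$ uniformly and the perimeters are bounded, replacing $\zeta_R$ by $\zeta$ costs $o(1)$. As $\eta$ is arbitrary, \eqref{cg1} and \eqref{cg2} follow.
\end{proof}

\subsection{Lower bound for \texorpdfstring{$s=\frac12$}{s=1/2}}
\begin{proof}[Proof of Theorem~\ref{thm:main} (lower bound, $s=\frac12$)]
By \eqref{bulk} it suffices to prove $\liminf L^{-1}\B(u_\e)\ge E_{\Psi^P}(u)$. We use the notation of Definition~\ref{def:half}. Fix $\eta\in(0,1)$ and a weight $\zeta=1-\chi^2$, where $0\le\chi\le1$ is Lipschitz and equals $1$ near $\partial\Omega$. On the torus take $\chi=0$. Lemma~\ref{lem:disc}, with parameter $\eta\tau_1$, gives $\rho$ and $w\in BV(\Omega;P)$ such that
\[
\e L\le\rho\le\e^{1-\eta\tau_1},\qquad\Per(w)\le M,\qquad|\{w\ne\hat u_\e\}|\le C\rho .
\]
From now on constants may depend on $\eta$ and $\zeta$.

\emph{Step 1. Reduction to the partition $w$.}
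By Lemma~\ref{lem:trunc} there is $i\le C/\eta$ such that $\tilde u=\Pi_iu_\e$ satisfies $\B(\tilde u)\le\B(u_\e)+\eta L$. By (W2), $\tilde u=\hat u_\e$ outside a set of measure $C\e L$. By \eqref{smooth1} and \eqref{smooth2}, the difference $h=\tilde u-w^\rho$ satisfies $\|h\|_{L^2}^2\le C\rho$ and $[h]^2\le CL$. The range $|z|<\rho$ contributes $O(1)$ to $[w^\rho]^2$, and the range $|z|>\rho$ contributes $O(1)$ to $[h]^2$. The Cauchy--Schwarz inequality in each range gives $|\B(w^\rho,h)|\le C\sqrt L$. Since $\B(h)\ge0$, it follows from \eqref{loc} and \eqref{smooth2} that
\begin{equation}\label{lb1}
\B(u_\e)+\eta L\ge\B(w^\rho)-C\sqrt L\ge\int_\rho^1G_r(w;\zeta)\frac{dr}r-C\sqrt L .
\end{equation}

\emph{Step 2. One partition for each range of scales.}
Let $w_j$ be obtained from $w$ by replacing the values outside $P_j$ with $0$. Then $\Per(w_j)\le M$. If $a\in P\setminus P_j$, then $\ell(a)\le t_{j-1}<1$, and the energy bound gives
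\[
|\{\hat u_\e=a\}|\le C\e L/\delta_\e(a)\le\e^{1-t_{j-1}+o(1)} .
\]
Set
\[
r_j=L\big(\rho+\e^{1-t_{j-1}}+|\{w_j\ne w\}|\big)\quad(1\le j\le m),\qquad r_{m+1}=1/L .
\]
Then $r_1=\rho\,\e^{o(1)}$, and $r_j=\e^{1-t_{j-1}+o(1)}$ for $2\le j\le m+1$. So the intervals $[r_j,r_{j+1}]$ fill $[\rho,1]$ up to a set of $dr/r$-measure $o(L)$, and $\log(r_{j+1}/r_j)\ge(1-\eta)\tau_jL-o(L)$. By \eqref{Glip}, $|G_r(w_j;\zeta)-G_r(w;\zeta)|\le C/L$ for $r\ge r_j$.

Apply Proposition~\ref{prop:cg} to $w_j$, with the set $P_j$ and the interval $[r_j,r_{j+1}]$. We get $R_j$ in this interval and $v_j\in BV(\Omega;P_j)$ with $|\{v_j\ne w\}|=o(R_j)$. Since $\gamma\ge0$ and $|G_r(w;\zeta)|\le C$, summing the bounds \eqref{cg1} gives
\begin{equation}\label{lb2}
(1-\eta)\sum_{j=1}^m\tau_jE_\gamma(v_j;\zeta)\le\frac1L\int_\rho^1G_r(w;\zeta)\frac{dr}r+o(1).
\end{equation}

\emph{Step 3. Linking the scales.}
For $j\ge2$ we have $R_{j-1}\le R_j$, so $|\{v_j\ne v_{j-1}\}|=o(R_j)$. We use first $\psi_j\le\psi_{j-1}+\tau_j\gamma$, and then \eqref{cg2} with $\psi=\psi_{j-1}$:
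\[
E_{\psi_j}(v_j;\zeta)\le E_{\psi_{j-1}}(v_j;\zeta)+\tau_jE_\gamma(v_j;\zeta)\le E_{\psi_{j-1}}(v_{j-1};\zeta)+\tau_jE_\gamma(v_j;\zeta)+o(1).
\]
Also $\psi_1\le\tau_1\gamma$. Hence $E_{\Psi^P}(v_m;\zeta)\le\sum_j\tau_jE_\gamma(v_j;\zeta)+o(1)$. Since $v_m\to u$ in $L^1$, we conclude from (P1), \eqref{lb1} and \eqref{lb2} that
\[
(1-\eta)E_{\Psi^P}(u;\zeta)\le\liminf_{\e\to0}L^{-1}\B(u_\e)+\eta .
\]
Let $\eta\to0$ and $\zeta\uparrow1$.
\end{proof}

\subsection{Lower bound for \texorpdfstring{$s>\frac12$}{s>1/2}}
We use the same cut-off twice. For a $1$-Lipschitz function $f$ and $h>0$, set $\phi_t=\min\{1,(t-f)_+/h\}$ and
\[
k_t(x):=h^{2s-1}\int_{\R^n}\frac{|\Delta_z\phi_t(x)|^2}{|z|^{n+2s}}\,dz+\frac1h1_{\{0<\phi_t<1\}}(x).
\]
Since $\int_\R|\Delta_z\phi_t(x)|^2dt\le\min\{|z|^2/h,|z|\}$ and $1<2s<2$, we have
\begin{equation}\label{kt}
\int_\R k_t(x)\,dt\le C\qquad\text{for every }x .
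\end{equation}
For $\tilde v=\phi_tv+(1-\phi_t)v'$ we also note that
\begin{equation}\label{prod}
\Delta_z\tilde v(x)=\phi_t(x+z)\Delta_zv(x)+(1-\phi_t(x+z))\Delta_zv'(x)+(v-v')(x)\Delta_z\phi_t(x).
\end{equation}
Let $\omega$ be a non-decreasing modulus of continuity of $W_0$ on a ball containing $P$ and the values of all $u_\e$, chosen with $\omega(t)\ge t^2$.

\begin{proof}[Proof of Theorem~\ref{thm:main} (lower bound, $s>\frac12$)]
\emph{Step 1. Separation of the bulk term.}
We construct a uniformly bounded sequence $\tilde u_\e\to u$ such that, along a subsequence,
\begin{equation}\label{sep}
\int_\Omega e^I_\e[\tilde u_\e]\le C,\qquad\int_\Omega e_\e[\tilde u_\e]+\int_\Omega K(u)\le F_\e(u_\e)+o(1).
\end{equation}
Let $H\to\infty$ so slowly that $H^2\e\to0$ and $H^2\|W_\e(u_\e)-W_0(u_\e)\|_\infty\to0$. Take $w$ from Lemma~\ref{lem:disc}. By \eqref{scales} there is $R\in[H\e,H^2\e]$ such that $v=v_R$ satisfies $|\{v\ne w\}|=o(R)$. Put
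\[
f=\min\{1,\dist(\cdot,\supp Dv\cup\partial\Omega)\},\qquad U=\{x\in\Omega:f<2R\}.
\]
If $y\in U$ and $B_{4R}(y)\subset\Omega$, then $\Per(v;B_{4R}(y))\ge c_1R^{n-1}$ by Lemma~\ref{lem:M}(1). Integrating in $y$ gives $|U|\le CR$. Consequently
\begin{equation}\label{WU}
\frac1\e\int_UW_0(u_\e)\le\frac1\e\int_UW_\e(u_\e)+o(1),\qquad\int_Ue^I_\e[u_\e]\le C .
\end{equation}
By (W2), $|\{|u_\e-v|\ge\sigma\}|=o(R)$ for each $\sigma>0$. Hence $\int_U\omega(|u_\e-v|)=o(R)$.

Let $r=R(\e/R)^{(2s-1)/(4s)}$, so that $\e\le r=o(R)$, and take $h=\e$ in the cut-off. By \eqref{kt}, \eqref{WU} and averaging, there is $t\in(R/2,R)$ with
\begin{equation}\label{goodt}
\int_Uk_t\,\omega(|u_\e-v|)+\int_{\Omega\cap\{|f-t|\le2r\}}e^I_\e[u_\e]=o(1).
\end{equation}
Set $\tilde u_\e=\phi_tu_\e+(1-\phi_t)v$.

For $|z|\le r$ the middle term in \eqref{prod} vanishes, since $v$ is constant on balls of radius $r$ centred in $\{\phi_t<1\}$. For these $z$ we also have $\Delta_z(u_\e-\tilde u_\e)=0$ on $\{f<t-2r\}$, and $\Delta_z\tilde u_\e=0$ on $\{f>t+2r\}$. For $|z|>r$ we use $\|\Delta_z\tilde u_\e\|_{L^2}^2\le C(|z|+R)$. It shows that this range contributes at most $C\e^{2s-1}Rr^{-2s}=o(1)$ to $\e^{2s-1}[\tilde u_\e]^2$. Together with \eqref{goodt} and the Cauchy--Schwarz inequality, these facts give
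\[
\e^{2s-1}[\tilde u_\e]^2\le C,\qquad\e^{2s-1}\B(\tilde u_\e,u_\e-\tilde u_\e)\to0 .
\]
By \eqref{coer}, $\e^{2s-1}\B(\tilde u_\e)\le\e^{2s-1}\B(u_\e)+o(1)$. By \eqref{WU} and \eqref{goodt},
\[
\frac1\e\int_\Omega W_0(\tilde u_\e)\le\frac1\e\int_UW_\e(u_\e)+o(1).
\]
Since $|U|\to0$, \eqref{bulk} and Fatou's lemma give $\liminf\e^{-1}\int_{\Omega\setminus U}W_\e(u_\e)\ge\int_\Omega K(u)$. This proves \eqref{sep}.

\emph{Step 2. Blow-up.}
We follow the method of \cite{FM}. Along a subsequence, $e_\e[\tilde u_\e]\,dx$ and $e^I_\e[\tilde u_\e]\,dx$ converge weakly$^*$ on $\overline\Omega$ to measures $\mu$ and $\lambda$, with $\mu\ge0$ by (D1). Let $\mu_0,\lambda_0$ be their densities with respect to $\Hn|_{J_u}$ at a point $x_0$. It remains to show that $\mu_0\ge\Psi(a,b,\nu)$ for $\Hn$-a.e.\ $x_0\in J_u$, where $(a,b,\nu)=(u^-,u^+,\nu_u)(x_0)$.

At almost every such point, the blow-ups of $u$, $\mu$ and $\lambda$ are $u_{a,b,\nu}$, $\mu_0\Hn|_{\nu^\perp}$ and $\lambda_0\Hn|_{\nu^\perp}$. A diagonal argument gives $r\to0$ and $h=\e/r\to0$ such that $v=\tilde u_\e(x_0+r\,\cdot)$ tends to $u_{a,b,\nu}$ in $L^1_{\rm loc}$, and $e_h[v]\,dx$, $e^I_h[v]\,dx$ tend to these two measures.

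Let $\bar u=u_{a,b,\nu}*\varphi_h$, let $f$ be the norm with $Q_\nu=\{f<\frac12\}$, and fix $\eta\in(0,\frac18)$. By \eqref{kt} there is $t\in(\frac12-2\eta,\frac12-\eta)$ with $\int_{Q_\nu}k_t\,\omega(|v-\bar u|)\to0$. Set $\tilde v=\phi_tv+(1-\phi_t)\bar u$ in the cylinder $\Sigma_1\supset Q_\nu$, and extend it periodically along $\nu^\perp$.

Since $\int_{\Sigma_1}|\Delta_z\tilde v|^2\le C(1+|z|)$, the range $|z|>\eta$ contributes $O(h^{2s-1})$ to the energy of $\tilde v$ in $\Sigma_1$. The same holds for the energy of $v$ in $Q_\nu$. So we may restrict all densities to $|z|\le\eta$. Then $e_h[\tilde v]$ vanishes in $\Sigma_1\setminus Q_\nu$ and equals $e_h[v]$ in $Q'=\{f<\frac12-4\eta\}$. In $Q_\nu\setminus Q'$, \eqref{prod} gives
\[
|e_h[\tilde v]|\le C\big(e^I_h[v]+e^I_h[\bar u]+k_t\,\omega(|v-\bar u|)\big).
\]
Therefore, with $T=1/h$,
\[
\mathcal E(\tilde v(h\,\cdot))\le\mu_0+C(\lambda_0+1)\eta+o(1).
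\]
Mollifications of $\tilde v(h\,\cdot)$ at small scales are profiles. Their energies converge to $\mathcal E(\tilde v(h\,\cdot))$, because the differences are supported in a fixed strip and tend to $0$ in $H^s$ on a period, and $W_0$ is bounded and continuous. Letting $\eta\to0$ gives $\Psi(a,b,\nu)\le\mu_0$.
\end{proof}

\section{Upper bound}\label{sec:upper}

Let $F''$ be the $\Gamma$-upper limit. It suffices to prove that
\begin{equation}\label{ub}
F''(u)\le E_g(u)+\int_\Omega K(u)\,dx
\end{equation}
for every finite $P\ni0$ and every polyhedral $u$ with values in $P\cap\V_*$, where $g=\Psi^P$ if $s=\frac12$ and $g=\Psi$ if $s>\frac12$. Indeed, $F''$ is lower semicontinuous, and a bounded upper semicontinuous integrand is a decreasing limit of continuous ones. So (P2) extends \eqref{ub} to $BV(\Omega;P\cap\V_*)$. We then let $P\uparrow\V$, and apply Lemma~\ref{lem:cost} to reach all of $BV(\Omega;\V_*)$.

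For $a\in P$ let $a_\e$ minimize $W_\e$ on $\overline B_d(a)$. By (W2) and (W3), $a_\e\to a$. The map
\[
S_\e y=y+\sum_{a\in P}\beta(|y-a|/d)(a_\e-a)
\]
satisfies $W_\e(S_\e a)=\delta_\e(a)$ for $a\in P$, and $S_\e-{\rm id}\to0$ in $W^{1,\infty}$. In particular
\begin{equation}\label{shift}
|\B(S_\e v)-\B(v)|\le o(1)[v]^2 .
\end{equation}

\subsection{Upper bound for \texorpdfstring{$s=\frac12$}{s=1/2}}
\begin{proof}[Proof of Theorem~\ref{thm:main} (upper bound, $s=\frac12$)]
Fix $\eta>0$. Set $\rho_0=\e$ and, with the convention $\e/0=\infty$,
\[
\rho_j=\frac1L\min\Big\{\e^{1-t_j},\frac\e{\max_{P_j}\delta_\e}\Big\}=\e^{1-t_j+o(1)}\qquad(1\le j\le m).
\]

\emph{Step 1. Nested microstructures.}
Starting from $v_{m+1}=u$, we construct polyhedral partitions $v_m,\dots,v_1$, depending on $\e$. The partition $v_j$ has values in $P_j$, uniformly bounded perimeter, and normals in a finite set independent of $\e$. It satisfies
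\begin{gather}
|\{v_j\ne v_{j+1}\}|\le C\rho_j,\qquad\dfc_r(v_j)\to0\quad\text{if }r=o(\rho_j),\label{nest1}\\
E_{\psi_{j-1}}(v_j)+\tau_jE_\gamma(v_j)\le(1+\eta)E_{\psi_j}(v_{j+1})+o(1).\label{nest2}
\end{gather}
Suppose that $v_{j+1}$ is given. For each of the finitely many triples $(a,b,\nu)$ that can occur on its jump set, fix a polyhedral competitor $c$ for $\psi_j(a,b,\nu)$ with energy at most $(1+\eta)\psi_j(a,b,\nu)$.

Along each hyperplane that carries a face of $v_{j+1}$, place a layer of adjacent translates of $\rho_jQ_\nu$ centred on it. Keep the cubes that contain a $3\sqrt n\rho_j$-flat point of the jump set whose interface is that hyperplane. By flatness, these cubes are disjoint, they lie in $\Omega$, and $v_{j+1}$ is a step function in each of them. There are at most $C\rho_j^{1-n}$ of them. They cover $J_{v_{j+1}}$, near $\overline\Omega$, up to a set of measure $\dfc_{3\sqrt n\rho_j}(v_{j+1})=o(1)$.

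Define $v_j$ by inserting in each cube the rescaled competitor $c$, and leave $v_{j+1}$ unchanged elsewhere. No jump is created on the boundaries of the cubes. This gives \eqref{nest2}, the perimeter bound, and the first part of \eqref{nest1}. The second part holds because, for each $c$, the points of $J_c$ that are not $(r/\rho_j)$-flat in $Q_\nu$ have measure $o(1)$.

\emph{Step 2. Energy estimate.}
Let $w=v_1$. For $L\rho_{j-1}\le r\le\rho_j/L$, we deduce from \eqref{Glip}, \eqref{flat} and \eqref{nest1} that, uniformly in $r$,
\[
G_r(w)=G_r(v_j)+O(1/L)=E_\gamma(v_j)+o(1).
\]
The remaining $r\in[\e,1]$ have $dr/r$-measure $o(L)$. Iterating \eqref{nest2}, we get
\[
\frac1L\int_\e^1G_r(w)\frac{dr}r=\sum_{j=1}^m\tau_jE_\gamma(v_j)+o(1)\le(1+\eta)^mE_{\Psi^P}(u)+o(1).
\]
Set $u_\e=S_\e(w^\e)$, so that $u_\e\to u$. By \eqref{smooth2} and \eqref{shift}, $L^{-1}\B(u_\e)$ obeys the same bound. By \eqref{smooth1}, \eqref{nest1} and the choice of $\rho_j$,
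\[
\int_\Omega W_\e(u_\e)\le C\e+\int_\Omega\delta_\e(u)+C\sum_{j=1}^m\rho_j\max_{P_j}\delta_\e\le C\e+\int_\Omega\delta_\e(u).
\]
Divide by $\e L$, and let $\e\to0$ and then $\eta\to0$. This proves \eqref{ub}.
\end{proof}

\subsection{Upper bound for \texorpdfstring{$s>\frac12$}{s>1/2}}
\begin{proof}[Proof of Theorem~\ref{thm:main} (upper bound, $s>\frac12$)]
Fix $\eta>0$. For each triple $(a,b,\nu)$ occurring on $J_u$, choose a profile with energy at most $\Psi(a,b,\nu)+\eta$. Given $\eta'>0$, choose finitely many disjoint balls $U_i\Subset\Omega$, centred at $x_i\in J_u$, in which $u$ is a step function, and cut-off functions $\chi_i\in C_c^\infty(U_i;[0,1])$. We can arrange that the concentric open balls on which $\chi_i=1$ cover $J_u\cap\overline\Omega$ up to a set of measure $\eta'$. With $v_i$ the corresponding profiles, set
\[
u_\e=\sum_i\chi_i\,v_i\Big(\frac{\cdot-x_i}\e\Big)+\Big(1-\sum_i\chi_i\Big)\,u*\varphi_\e .
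\]
For small $\e$ this function is bounded, is $C/\e$-Lipschitz, and equals $u$ at distance more than $C\e$ from $J_u$. Here $C$ depends on the profiles but not on $\eta'$. Hence
\[
|e_\e[u_\e]|\le\frac C\e\Big(1+\frac{\dist(\cdot,J_u)}\e\Big)^{-2s}.
\]
Since $J_u$ is a finite union of simplices, the weak$^*$ limits of the right-hand side are at most $C\Hn|_{J_u}$. Using (D2) in the smaller balls, we obtain
\[
\limsup_{\e\to0}\int_\Omega e_\e[u_\e]\le E_\Psi(u)+\eta\Per(u)+C\eta' .
\]
On $\{u_\e\ne u\}$, a set of measure $O(\e)$, we have $W_\e(S_\e u_\e)-W_0(u_\e)\to0$ uniformly by (W4). Elsewhere $W_\e(S_\e u_\e)=\delta_\e(u)$. By \eqref{shift},
\[
F_\e(S_\e u_\e)\le\int_\Omega e_\e[u_\e]+\int_\Omega K(u)+o(1).
\]
Letting $\eta'\to0$ and then $\eta\to0$ gives \eqref{ub}.
\end{proof}

\section{Explicit jump costs for \texorpdfstring{$s=\frac12$}{s=1/2}}\label{sec:ex}

If $\phi$ is a norm and $f:V\to\R$, Jensen's inequality for $D(f\circ v)$ shows that the integrand $\phi(\nu)|f(b)-f(a)|$ equals its envelope. The same is true of finite sums of such integrands.

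\subsection{Scalar slip}
For $N=1$ and $a,b\in V$, let $\Phi_V(a,b)$ be the sum of the squared gaps between consecutive points of $V$ from $a$ to $b$, as in \cite{GP}. Let $\phi$ be the convex envelope of $\gamma(1,\cdot)$.

\begin{prop}\label{prop:scalar}
If $N=1$, then
\[
\Psi(a,b,\nu)=\phi(\nu)\int_0^1\Phi_{\{\ell\ge t\}}(a,b)\,dt .
\]
\end{prop}
\begin{proof}
Let $f_j:P_j\to\R$ be increasing, with $|f_j(b)-f_j(a)|=\sum_{i=1}^j\tau_i\Phi_{P_i}(a,b)$. We show by induction that $\psi_j=\phi(\nu)|f_j(b)-f_j(a)|$. The right side equals its envelope, and it is at most $\psi_{j-1}+\tau_j\gamma$ because $\Phi_{P_j}(a,b)\le(b-a)^2$. So it is at most $\psi_j$. Conversely, for consecutive $a,b\in P_j$ we have $\psi_j(a,b,\nu)\le\gamma(1,\nu)|f_j(b)-f_j(a)|$. Convexity and subadditivity in (P1) then give the opposite inequality. Finally, take $P$ containing all wells between $a$ and $b$.
\end{proof}

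\subsection{Shockley partials}
Let $n=N=2$, and let $p_1,p_2,p_3$ be vectors of length $1/\sqrt3$ with sum zero. On a close-packed plane of a face-centred cubic crystal the wells form the honeycomb
\[
\V=\Big\{\sum_ik_ip_i:\ k\in\Z^3,\ k_1+k_2+k_3\in\{0,1\}\Big\}.
\]
The coordinates $k(a)$ of a well are unique. The wells with coordinate sum $0$ form the unit triangular lattice $\Lambda$ of perfect slips, which plays the role of $\Z^N$. The others are stacking faults. We give them a common rate $\ell$, and write $\Psi_\ell$ for the jump cost.

For isotropic elasticity with Poisson ratio $\tilde\nu$ we have, up to a constant factor,
\[
A(\xi)=\tfrac14\big((1-\alpha)I+3\alpha\,\xi\otimes\xi\big),\qquad\gamma(b,\nu)=|b|^2+\alpha(b\cdot\nu)^2,\qquad\alpha=\frac{\tilde\nu}{1-\tilde\nu}.
\]
Define
\[
g(a,b,\nu)=\sum_{i=1}^3|k_i(b)-k_i(a)|\,\gamma(p_i,\nu),\qquad c_\ell=1-\frac{(2-\alpha)\ell}6,\qquad\alpha_\ell=\frac{\alpha(6-4\ell)}{6-(2-\alpha)\ell}.
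\]

\begin{theo}\label{thm:fcc}
Let $0\le\alpha\le\frac23$, that is, $0\le\tilde\nu\le\frac25$.
\begin{enumerate}
\item We have $\Psi_1=\Rel_\V\gamma=g$.
\item Suppose that $\sqrt3\,\alpha_\ell\le1$, which is always true for $\ell\ge\frac13$. If $a\in\Lambda$, if $b_1,b_2\in\Lambda$ are unit vectors at angle $\pi/3$, and if $m_1,m_2\ge0$ are integers, then
\[
\Psi_\ell(a,a+m_1b_1+m_2b_2,\nu)=c_\ell\sum_{i=1}^2m_i\big(1+\alpha_\ell(b_i\cdot\nu)^2\big).
\]
\item For each $\ell\in(0,1)$, the identity $\Psi_\ell=(1-\ell)\Psi_0+\ell\Psi_1$ holds on $\Lambda$ if and only if $\alpha\le1/\sqrt3$, that is, $\tilde\nu\le(\sqrt3-1)/2$.
\end{enumerate}
\end{theo}
\begin{proof}
\emph{(1)} Two wells with coordinate difference $k\neq0$ are joined by a path in $\V$ with exactly $|k_i|$ steps $\pm p_i$. Indeed, at a well with coordinate sum $0$ some remaining $k_i$ is positive, and at a well with sum $1$ some remaining $k_i$ is negative. Subadditivity gives $\Rel_\V\gamma\le g$. Since $A$ is positive definite, each $\gamma(p_i,\cdot)$ is a norm, so $g=\Rel_\V g$. It remains to check that $g\le\gamma$.

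Fix $\nu$, let $\langle\cdot,\cdot\rangle$ be the bilinear form of $\gamma(\cdot,\nu)$, and put $c_{ij}=-\langle p_i,p_j\rangle$. Since $\sum p_i=0$,
\[
\gamma-g=\sum_{i<j}c_{ij}d_{ij},\qquad d_{ij}=(k_i-k_j)^2-|k_i|-|k_j| .
\]
If $\vartheta$ is the angle between $\nu$ and $p_3$, then
\[
3c_{12}=\tfrac12+\alpha\big(\tfrac34-\cos^2\vartheta\big)\in[0,1],\qquad3(c_{13}+c_{23})=3\gamma(p_3,\nu)\ge1 ,
\]
and similarly after permuting the indices. We have $d_{ij}\ge0$ whenever $k_ik_j\le0$. Otherwise, up to symmetry, $k_1,k_2>0$, and then $k_3\le1-k_1-k_2$. In this case $d_{12}\ge-(k_1+k_2)$ and $d_{13},d_{23}\ge k_1+k_2$. Since $c_{12}\le c_{13}+c_{23}$, we get $\gamma\ge g$.

\emph{(2)} By (1) and Remark~\ref{rem:finite}, $\Psi_\ell=\Rel_\Lambda h$ on $\Lambda$ for every $\ell\in[0,1]$, where $h=\ell g+(1-\ell)\gamma$. We write $h(b,\nu)$ for its value at a jump $b$. For $b=p_1-p_2$, the parallelogram law gives
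\[
g(0,b,\nu)=\tfrac12\gamma(b,\nu)+\tfrac12\gamma(p_3,\nu)=\tfrac23+\tfrac\alpha6+\tfrac\alpha3(b\cdot\nu)^2 .
\]
So $h(b,\nu)=c_\ell(1+\alpha_\ell(b\cdot\nu)^2)$ for all six unit vectors $b\in\Lambda$, and subadditivity gives the upper bound. Note that $\alpha_\ell\le\alpha$, so these functions are convex in $\nu$. For $\ell\ge\frac13$ we have $\alpha_\ell\le\frac{14}{25}<1/\sqrt3$.

For the lower bound, choose coordinates with $b_1=(\frac12,\frac{\sqrt3}2)$ and $b_2=(-\frac12,\frac{\sqrt3}2)$. Let $\mathcal L$ be the bilinear form with $\mathcal L(b_i,\xi)=\nabla_\nu h(b_i,\nu)\cdot\xi$ for $i=1,2$. By convexity, $|\mathcal L(b_i,\xi)|\le h(b_i,\xi)$, and $\mathcal L(b_i,\nu)=h(b_i,\nu)$. Since $h(b_1,\xi)-h(b_2,\xi)=\sqrt3c_\ell\alpha_\ell\,\xi_1\xi_2/|\xi|$, we also have
\[
|\mathcal L(b_1-b_2,\xi)|=\sqrt3c_\ell\alpha_\ell\,|\nu_2^3\xi_1+\nu_1^3\xi_2|\le c_\ell|\xi|\le h(b_1-b_2,\xi).
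\]
Thus $\mathcal L\le h$ for the six unit vectors.

Every $b\in\Lambda$ can be written as $m'b'+m''b''$, with integers $m',m''\ge0$ and unit vectors $b',b''\in\Lambda$ at angle $\pi/3$. Up to symmetry $b'=p_1-p_2$ and $b''=p_1-p_3$, so $g$ is additive along this decomposition. Moreover $\gamma$ is superadditive along it, because $\langle b',b''\rangle\ge\frac12-\frac\alpha4>0$ for every normal. Hence $\mathcal L\le h$ on all of $\Lambda$. For a competitor $v$ with total jump $b=m_1b_1+m_2b_2$ we have $Dv(Q_\nu)=b\otimes\nu$, and therefore
\[
E_h(v)\ge\int_{J_v}\mathcal L(v^+-v^-,\nu_v)\,d\mathcal H^1=\mathcal L(b,\nu)=m_1h(b_1,\nu)+m_2h(b_2,\nu).
\]

\emph{(3)} If $\alpha\le1/\sqrt3$, then (2) applies to every $\ell$, and its right-hand side is affine in $\ell$.

Let $\alpha>1/\sqrt3$. In the coordinates above take $b=b_1+b_2$ and $\nu=(1,0)$. We use a microstructure in the spirit of those found for the square lattice in \cite{CG,CGMa}. Modify $u_{0,b,\nu}$ in the rhombus with vertices $(0,\pm\frac14)$ and $(\pm\frac t4,0)$, assigning the value $b_1$ to its upper half and $b_2$ to its lower half. The four sides and the horizontal diagonal replace a segment of length $\frac12$. So $E_\gamma$ changes by
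\[
\frac12\Big(2\sqrt{1+t^2}+\frac{\alpha(1-\sqrt3\,t)^2}{2\sqrt{1+t^2}}+t-2-\frac\alpha2\Big)=\frac{1-\sqrt3\,\alpha}2\,t+O(t^2)
\]
relative to the cost $2+\frac\alpha2=\gamma(b_1,\nu)+\gamma(b_2,\nu)$ per unit length of a split straight interface. Covering the interface, up to an arbitrarily small length, by a chain of scaled copies of this rhombus, and taking $t>0$ small, we obtain $\Psi_0(0,b,\nu)<\gamma(b_1,\nu)+\gamma(b_2,\nu)$.

The function $\ell\mapsto\Psi_\ell(0,b,\nu)$ is concave on $[0,1]$, being an infimum of affine functions. By (2), it agrees on $[\frac13,1]$ with an affine function whose value at $0$ is $\gamma(b_1,\nu)+\gamma(b_2,\nu)$. It is therefore not affine on $[0,1]$, and so it lies strictly above its chord at every $\ell\in(0,1)$.
\end{proof}

\begin{thebibliography}{CGMa}
\bibitem[AB]{AB} L. Ambrosio, A. Braides, \emph{Functionals defined on partitions in sets of finite perimeter II: semicontinuity, relaxation and homogenization}, J. Math. Pures Appl. 69 (1990), 307--333.
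\bibitem[ABS]{ABS} G. Alberti, G. Bouchitt\'e, P. Seppecher, \emph{Un r\'esultat de perturbations singuli\`eres avec la norme $H^{1/2}$}, C. R. Acad. Sci. Paris S\'er. I 319 (1994), 333--338.
\bibitem[AFP]{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.
\bibitem[BCG]{BCG} A. Braides, S. Conti, A. Garroni, \emph{Density of polyhedral partitions}, Calc. Var. Partial Differential Equations 56 (2017), no. 2, Art. 28.
\bibitem[BK]{BK} A. Braides, A. Z. U. Komilov, \emph{Homogenization in fractional phase transitions at the critical scale}, arXiv:2606.08134.
\bibitem[CE]{CE} T. F. Chan, S. Esedo\=glu, \emph{Aspects of total variation regularized $L^1$ function approximation}, SIAM J. Appl. Math. 65 (2005), 1817--1837.
\bibitem[CG]{CG} S. Cacace, A. Garroni, \emph{A multi-phase transition model for dislocations with interfacial microstructure}, Interfaces Free Bound. 11 (2009), 291--316.
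\bibitem[CGl]{CGl} S. Conti, P. Gladbach, \emph{A line-tension model of dislocation networks on several slip planes}, Mech. Mater. 90 (2015), 140--147.
\bibitem[CGM]{CGM} S. Conti, A. Garroni, S. M\"uller, \emph{Singular kernels, multiscale decomposition of microstructure, and dislocation models}, Arch. Ration. Mech. Anal. 199 (2011), 779--819.
\bibitem[CGMa]{CGMa} S. Conti, A. Garroni, A. Massaccesi, \emph{Modeling of dislocations and relaxation of functionals on 1-currents with discrete multiplicity}, Calc. Var. Partial Differential Equations 54 (2015), 1847--1874.
\bibitem[FM]{FM} I. Fonseca, S. M\"uller, \emph{Quasi-convex integrands and lower semicontinuity in $L^1$}, SIAM J. Math. Anal. 23 (1992), 1081--1098.
\bibitem[GM]{GM} A. Garroni, S. M\"uller, \emph{A variational model for dislocations in the line tension limit}, Arch. Ration. Mech. Anal. 181 (2006), 535--578.
\bibitem[GP]{GP} A. Garroni, M. A. Palladino, \emph{Non-local phase transition models for partial singularities}, arXiv:2611.14478.
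\bibitem[KCO]{KCO} M. Koslowski, A. M. Cuiti\~no, M. Ortiz, \emph{A phase-field theory of dislocation dynamics, strain hardening and hysteresis in ductile single crystals}, J. Mech. Phys. Solids 50 (2002), 2597--2635.
\bibitem[SV]{SV} O. Savin, E. Valdinoci, \emph{$\Gamma$-convergence for nonlocal phase transitions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012), 479--500.
\end{thebibliography}
\end{document}
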